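# A short proof that minimum-entropy tree extraction is hard to approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ismaili Alaoui, Nakajima, Namrata and Wild proved that minimum-entropy tree extraction can be approximated with linear additive error, and that some linear additive error is unavoidable unless P = NP. We give a short proof of this theorem. Replacing each edge of a bounded-degree graph by a triangle gadget gives an instance whose optimum is an exact affine function of the independence number. One count proves this for both the directed and the undirected problem.

## 1. The theorem and what is new

Let $G$ be a connected graph with $n$ vertices and $m$ edges. Connectivity, degrees and spanning trees ignore edge directions, and $\lg=\log_2$.

- In **MINETREX**, $G$ is directed and a solution is a spanning tree $T$.
- In **U-MINETREX**, $G$ is undirected and a solution is a spanning tree $T$ together with an orientation of the edges outside $T$.

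Every solution has $R=m-n+1$ edges outside $T$. Let $y_x$ be the number of these edges that point to the vertex $x$. The cost to be minimised is

$$H(y)=\sum_x y_x\lg\frac{R}{y_x}.$$

Terms with $y_x=0$ are zero throughout. We write OPT for the minimum cost.

**Theorem 1.**

**(a)** There is a constant $\delta>0$ such that, for each of the two problems, it is NP-hard, given $G$ and $t$, to distinguish $\mathrm{OPT}\le t$ from $\mathrm{OPT}>t+\delta m$. This holds for simple graphs with maximum degree 6 and $m\ge n$. In particular, both problems are NP-hard to approximate with additive error $\delta m$, and with additive error $\delta n$.

**(b)** In $O(n+m)$ time on a word RAM, MINETREX can be approximated with additive error $(n-1)/\ln 2$, and U-MINETREX with additive error $(m+n-1)/\ln 2$.

**Previous work.** Apart from the explicit degree bound, Theorem 1 is due to Ismaili Alaoui, Nakajima, Namrata and Wild [1, Theorems 1.4–1.5 and Corollaries 1.2–1.3]. To my knowledge, theirs is the only previous proof. Most of the work lies in (a), which they prove in four steps.

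1. They reopen Guruswami and Trevisan's reduction [2] from Feige's multi-prover system [3], and check that it produces biregular instances of gap exact hitting set.
2. They adjust the degrees and pass to a new problem, almost exact hitting set.
3. They reduce that problem to MINETREX. Soundness uses two exchange arguments to normalise the tree, a majorisation estimate for the entropy, and a decoding step.
4. They sketch a further repair argument for the undirected case.

**What is new.** We replace all four steps by the following identity. Let $\alpha(\Gamma)$ be the independence number of a graph $\Gamma$. Let $\alpha_5(\Gamma)$ be the largest size of an independent set consisting of vertices of degree exactly 5. Put

$$c=5\lg(5/4)>1.6.$$

**Theorem 2.** Let $\Gamma$ have $N$ vertices, $M\ge1$ edges and maximum degree at most 5. In linear time one can construct a connected simple digraph $G$ with $n=2N+3M$, $m=2N+5M-1$ and maximum degree at most 6, such that

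$$\mathrm{OPT}=2M\lg M-c\,\alpha_5(\Gamma).$$

This is the optimum both of MINETREX on $G$ and of U-MINETREX on its underlying undirected graph.

The proof of Theorem 2 uses no outside results and never modifies a given tree. To deduce Theorem 1(a) we need only the textbook hardness of bounded-degree independent set. This is due to Papadimitriou and Yannakakis [4], combined with the PCP theorem [5, 6].

**Fact.** For some constant $\varepsilon>0$ the following is NP-hard. Given a graph $\Gamma_0$ with $k$ vertices and maximum degree at most 5, and a number $s$, distinguish $\alpha(\Gamma_0)\ge s$ from $\alpha(\Gamma_0)\le s-\varepsilon k$.

Two ingredients of our construction have precedents. An auxiliary tree that connects the instance is used in [1]. Triangles that force positive indegree appear in the NP-hardness proof for minimum-entropy orientation by Cardinal, Fiorini and Joret [7].

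Part (b) was already elementary. We prove it in Section 4 by adapting the relative-entropy argument of [7].

## 2. Proof of Theorem 2

### Construction

Keep the vertices $v_1,\dots,v_N$ of $\Gamma$. Add a path $p_1\to\dots\to p_N$ of new vertices, called the *spine*, and the arcs $p_i\to v_i$. Replace each edge $uv$ of $\Gamma$, with its ends named in either order, by three new vertices $a,b,z$ and five arcs:

$$z\to a,\qquad z\to b,\qquad a\to b,\qquad a\to u,\qquad b\to v.$$

```
             z
           ↙   ↘
   u  ←   a  →  b   →  v
```

The resulting digraph $G$ is connected and has the stated size, so $R=2M$. Every new vertex has degree at most 3. A vertex $v$ of $\Gamma$ has degree $\deg_\Gamma(v)+1\le 6$ in $G$.

Put $\psi(j)=j\lg(4/j)$. Since $\sum_x y_x=2M$, every solution has cost

$$H(y)=2M\lg M-2M+\sum_x\psi(y_x).\tag{1}$$

The values of $\psi$ that we need are:

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 |
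|---|---|---|---|---|---|---|
| $\psi(j)$ | $0$ | $2$ | $2$ | $>0$ | $0$ | $-c$ |

The gadget rests on the equality $\psi(1)=\psi(2)$: the vertex $b$ contributes the same amount whether it receives one non-tree arc or two.

### Lower bound

Take any spanning tree $T$ and *any* orientation of the remaining edges. Every vertex $x$ satisfies

$$y_x\le\deg_G(x)-\deg_T(x)\le\deg_G(x)-1\le5.\tag{2}$$

Each of the $M$ vertex-disjoint triangles has an edge outside $T$. The head $x$ of that edge has degree at most 3, so $y_x\in\{1,2\}$ and $\psi(y_x)=2$. These $M$ heads contribute $2M$ to the sum in (1).

The only negative terms of that sum come from $I=\{x:y_x=5\}$. Hence

$$H(y)\ge 2M\lg M-c\,|I|.$$

By (2), each member of $I$ is a degree-5 vertex of $\Gamma$ and a leaf of $T$. For any edge $uv$ of $\Gamma$, a path in $T$ from its triangle to the spine passes through $u$ or $v$. So $u$ and $v$ are not both leaves. Thus $I$ is independent in $\Gamma$, and $|I|\le\alpha_5(\Gamma)$.

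### Upper bound

Let $I$ be an independent set of $\alpha_5(\Gamma)$ degree-5 vertices. We keep the directions of $G$. Let $T$ consist of all arcs except the following two from each gadget:

- the arc $a\to b$;
- the arc $a\to u$ if $u\in I$, the arc $b\to v$ if $v\in I$, and the arc $z\to b$ if neither is in $I$.

The spine and the arcs $p_i\to v_i$ form a tree containing every vertex of $\Gamma$. Each gadget adds the path $u,a,z,b,v$ with one edge removed. This attaches $a,z,b$ without creating a cycle, so $T$ is a spanning tree.

Now $y_b\in\{1,2\}$ in every gadget, $y_x=5$ for $x\in I$, and $y_x=0$ at all other vertices. By (1),

$$H(y)=2M\lg M-c\,\alpha_5(\Gamma).$$

The lower bound allowed every orientation, and this solution uses the given one. So the formula holds for both problems. ∎

## 3. Proof of Theorem 1(a)

Let $(\Gamma_0,s)$ be an instance of the problem in the Fact. Attach new pendant vertices to each of its $k$ vertices until that vertex has degree 5. The resulting graph $\Gamma$ satisfies

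$$\alpha_5(\Gamma)=\alpha(\Gamma_0),\qquad N\le 6k,\qquad M\le5k.$$

Theorem 2 gives a graph $G$ with $n\le m\le37k$. Put $t=2M\lg M-cs$ and $\delta=\varepsilon/24$. For both problems:

- if $\alpha(\Gamma_0)\ge s$, then $\mathrm{OPT}\le t$;
- if $\alpha(\Gamma_0)\le s-\varepsilon k$, then $\mathrm{OPT}\ge t+c\varepsilon k>t+\delta m$.

The last inequality has slack at least $(1.6-37/24)\varepsilon k>\varepsilon/20$. So $t$ can be rounded up to a rational number, and costs need only be evaluated to constant absolute precision. ∎

## 4. Proof of Theorem 1(b)

If $R=0$, every solution costs 0, so assume $R\ge1$. Let $d_x$ be the indegree of $x$ in $G$ in the directed case, and its degree in the undirected case. Put $D=\sum_x d_x$ and $L(y)=\sum_x y_x\lg(R/d_x)$.

Gibbs' inequality states that $H(y)\le\sum_x y_x\lg(1/q_x)$ for every probability vector $q$, with equality at $q=y/R$. Using $y_x\le d_x$ on the left and $q=d/D$ on the right, we get

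$$L(y)\le H(y)\le L(y)+R\lg(D/R).\tag{3}$$

Hence a solution minimising $L$ has additive error at most

$$R\lg(D/R)\le\frac{D-R}{\ln2}.$$

Here $D-R$ equals $n-1$ in the directed case and $m+n-1$ in the undirected case.

It remains to minimise

$$L=\sum_{e\notin T}\lg\frac{R}{d_{\mathrm{head}(e)}}.$$

In the undirected case, first point every edge to an endpoint of largest degree, which is optimal for every $T$. In both cases, then take a minimum spanning tree for the weights $\lg d_{\mathrm{head}(e)}$, or equivalently for the integer weights $d_{\mathrm{head}(e)}$. A minimum spanning tree with word-size integer weights can be found in $O(n+m)$ time on a word RAM [8]. ∎

Inequality (3) uses only $0\le y\le d$ and $\sum_x y_x=R$. It therefore also proves the abstract form of the approximation result, [1, Theorem 1.1].

## 5. Remarks

**Forests.** The problems can also be posed with spanning forests in place of spanning trees. By Gibbs' inequality, $H(y)=\min_q\sum_x y_x\lg(1/q_x)$, which is nondecreasing in each $y_x$. Extending a forest to a spanning tree therefore never raises the cost, and both theorems hold for that version too.

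**An explicit constant.** Berman and Karpinski [9] consider graphs of maximum degree 3 on $284h$ vertices. For every $\eta\in(0,1/2)$, they show that it is NP-hard to distinguish independence number above $(140-\eta)h$ from independence number below $(139+\eta)h$. So the Fact holds for every $\varepsilon<1/284$, and Theorem 1(a) holds with $\delta=1/7000$. No numerical value of $\delta$ is given in [1].

**The hardness input is more basic than before.** The multi-prover system behind [1] starts from gap 3SAT with five occurrences per variable, and then applies parallel repetition [3]. The Fact already follows from that starting point by two textbook steps.

1. Create a vertex for each literal occurrence. Join two vertices if they lie in the same clause or contradict each other. All degrees are at most 6, and $\alpha$ is the maximum number of simultaneously satisfiable clauses.
2. Replace each vertex by a three-vertex path, giving at most three of its edges to each end. Each replacement raises $\alpha$ by exactly 1. The final graph has nine vertices per clause and maximum degree at most 4.

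Thus Theorem 1 needs neither parallel repetition, nor the multi-prover system, nor the reduction of [2].
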